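\documentclass[twocolumn]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Existence and nonlinear stability of skyrmions in the ferromagnetic spin-1 Bose gas at zero and finite temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Skyrmions in a uniform planar gas of ferromagnetic spin-1 bosons are studied for the pure condensate and for the two-fluid model with thermal pressure. The flow tied to the texture by the Mermin-Ho relation is retained. In the incompressible limit, exactly one nodeless axisymmetric skyrmion profile is shown to exist at every point of the ferromagnetic phase. The second variation of its energy is nonnegative for all perturbations, including those that would split it, and vanishes only on the symmetry modes. For Zeeman energies small compared with the interaction energies, this skyrmion is proved to continue to an exact solution of the full three-component equations. The solution is nonlinearly stable for all times, with or without the normal fluid. No trap, rotation, spin-orbit coupling or dipolar interaction is required.
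\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms with spin support nonlinear structures that have no counterpart in scalar condensates. One of them is the two-dimensional skyrmion, in which the spin direction covers the unit sphere once. In a ferromagnetic spin-1 Bose-Einstein condensate (BEC) it is also a coreless vortex with two quanta of circulation \cite{Ho}, the analog of the Anderson-Toulouse vortex in $^3$He-A \cite{MH,AT}. Topology does not guarantee its stability. The texture could shrink, or it could split, since doubly quantized vortices of scalar condensates are saddle points of the energy \cite{Morse}.

Andreev \cite{Andreev} considered these skyrmions in a two-fluid model of the BEC and the normal fluid \cite{Andreev2}. He obtained a radial equation for the texture at zero velocity. He also found a source in the vorticity balance at finite temperature, and took it as a sign that skyrmions are unstable there. Solvability of the radial equation and the response to perturbations were not examined.

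The flow is included in the incompressible hydrodynamics of Refs.~\cite{Lamacraft,Barnett,Cherng}, and the last two give analytic textures. The closest work to ours is that of Sonin \cite{Sonin}. He derived the radial equation with both the flow and the Zeeman terms, solved it numerically, and found a skyrmion of finite size in the easy-axis phase. Stability of coreless vortices has been studied numerically in traps, where both stable and unstable regimes occur \cite{Pietila,Takahashi,Lovegrove}. Singular fractional skyrmions with one quantum of circulation have been predicted and observed \cite{Takeuchi,Huh}, so there are objects into which a skyrmion could split.

The stability proofs known to us concern other systems. They include the singly quantized scalar vortex \cite{Mironescu,dPFK,GPS}, its two-component analog \cite{AlamaGao}, and skyrmions of chiral magnets, for which even global minimality has recently been proved \cite{DiFratta,Li}. Chiral skyrmions carry no mass flow and are held by the Dzyaloshinskii-Moriya interaction.

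Here we prove that the skyrmion of the uniform ferromagnetic gas exists and is stable. The final result allows for compressibility, for local loss of polarization, and for the normal fluid. Its main ingredient is a sum-of-squares formula for the second variation of the energy.

The model is specified in Sec.~II. The relation between the topological charge and the flow is discussed in Sec.~III. The existence and stability theorems are stated and proved in Sec.~IV, and Sec.~V summarizes them.

\section{Two-fluid model of ferromagnetic spin-1 bosons}

We set $\hbar=2m=1$. The BEC and the normal fluid are described by three-component fields $\psi_a$, $a=B,n$, on the plane. Their concentrations are $n_a=\psi_a^\dagger\psi_a$ and their spin densities are $\mathbf S_a=\psi_a^\dagger\mathbf F\psi_a$, where $\mathbf F$ denotes the spin-1 matrices. The equations of motion are
\begin{align}
i\partial_t\psi_B={}&[-\Delta+Z-\mu_B+g_1(n_B+2n_n)\nonumber\\
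&+g_2(\mathbf S_B+2\mathbf S_n)\cdot\mathbf F]\psi_B,\label{B}\\
i\partial_t\psi_n={}&[-\Delta+Z-\mu_n+f'(n_n)+2g_1(n_B+n_n)\nonumber\\
&+2g_2(\mathbf S_B+\mathbf S_n)\cdot\mathbf F]\psi_n.\label{n}
\end{align}
Here $Z=\mathrm{diag}(0,p-q,2p)$ is the Zeeman matrix $-pF_z+qF_z^2$ shifted by a constant. For $f=0$ these are the equations of Refs.~\cite{Andreev,Andreev2}. At zero temperature we delete $\psi_n$ everywhere, and Eq.~(\ref{B}) becomes the spin-1 Gross-Pitaevskii equation. The ferromagnetic phase is defined by
\begin{equation}\label{phase}
g_2<0,\quad g\equiv g_1+g_2>0,\quad p\ge0,\quad p>q.
\end{equation}

The function $f$ restores the thermal pressure $n_nf'-f$ of the normal fluid. It can be any smooth function on $[0,\infty)$ with polynomially bounded derivatives, for instance the planar adiabatic law $f\propto n_n^2$. The pressure is needed for the following reason. Sound waves on a background with concentrations $\bar n_a>0$ have squared frequencies $k^2(k^2+2\lambda)$, where $\lambda$ is an eigenvalue of
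\begin{equation}\label{sound}
\begin{pmatrix}\bar n_B&0\\0&\bar n_n\end{pmatrix}
\begin{pmatrix}g&2g\\2g&2g+f''(\bar n_n)\end{pmatrix}.
\end{equation}
If $f''(\bar n_n)<2g$, one eigenvalue is negative and the uniform gas itself is unstable. At finite temperature we therefore assume
\begin{equation}\label{press}
f''(\bar n_n)>2g.
\end{equation}

Let $\Psi=(\psi_B,\psi_n)$ and $\langle X,Y\rangle=\mathrm{Re}\,X^\dagger Y$. The nonlinear terms and the chemical potentials derive from
\begin{align}
W={}&W_0+\tfrac12|g_2|\big[n_B^2-\mathbf S_B^2+2(n_n^2-\mathbf S_n^2)\nonumber\\
&\qquad+4(n_Bn_n-\mathbf S_B\cdot\mathbf S_n)\big],\label{W}\\
W_0={}&\tfrac g2(n_B^2+4n_Bn_n+2n_n^2)+f-\textstyle\sum_a\mu_an_a+\mathrm{const}.\nonumber
\end{align}
We choose $\mu_a$ and the constant so that $W_0$ and its gradient vanish at $n_a=\bar n_a$. The function $W$ is invariant under common spin rotations and under separate phase changes of the two fluids. It vanishes, with its gradient, on the orbit $\N$ of this group that consists of fully polarized states with $n_a=\bar n_a$ and a common spin direction $\mathbf s$.

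Let $W'$ be the real gradient and let $B=W''/2$ be half of the real Hessian. For every $U\in\N$,
\begin{equation}\label{MB}
B(U)\ge0,\qquad \ker B(U)=T_U\N .
\end{equation}
Indeed, the Hessian of $W_0$ in the concentrations is the second matrix in (\ref{sound}), which is positive definite. For $\psi_a=\sqrt{\bar n_a}(1,z_a,w_a)$ the quadratic part of the bracket in (\ref{W}) is
\begin{multline*}
4\bar n_B^2|w_B|^2+8\bar n_n^2|w_n|^2\\
+4\bar n_B\bar n_n\big(|z_B-z_n|^2+2|w_B|^2+2|w_n|^2\big).
\end{multline*}
Hence only phase changes and common tilts of the spins cost no energy.

We take the Zeeman coefficients to be $\e^2p$ and $\e^2q$, with $p,q$ and all other parameters fixed. Measuring lengths in units of $\e^{-1}$ and times in units of $\e^{-2}$, we get the equation and the energy density
\begin{gather}
i\partial_t\Psi=(-\Delta+Z)\Psi+\tfrac12\e^{-2}W'(\Psi),\label{GP}\\
\mathcal E(\Psi)=|\nabla\Psi|^2+\langle\Psi,Z\Psi\rangle+\e^{-2}W(\Psi).
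\end{gather}
The uniform, or incompressible, limit is the restriction to fields with values in $\N$. Put $\mathbf A_a=m\mathbf v_a/\hbar$, $\bar n=\sum_a\bar n_a$ and $\mathbf A=\sum_a\bar n_a\mathbf A_a/\bar n$. On $\N$ we have
\begin{gather}
\mathcal E=\bar n\big[\tfrac12|\nabla\mathbf s|^2+\mathbf A^2+V\big]
+\frac{\bar n_B\bar n_n}{\bar n}(\mathbf A_B-\mathbf A_n)^2,\label{hyd}\\
V=(1-s_z)\big[p-\tfrac12q(1+s_z)\big].
\end{gather}
By (\ref{phase}), $V>0$ for $|s_z|<1$. The difference $\mathbf A_B-\mathbf A_n$ is the gradient of the relative phase. It decouples, and it vanishes for the solution constructed below.

\section{Topological charge, vorticity and the flow around a skyrmion}

A fully polarized unit spinor has the form
\begin{equation}\label{zeta}
\zeta=e^{i\gamma}\Big(e^{2i\Phi}\cos^2\tfrac\Theta2,\ e^{i\Phi}\tfrac{\sin\Theta}{\sqrt2},\ \sin^2\tfrac\Theta2\Big).
\end{equation}
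Its spin is $\mathbf s=(\sin\Theta\cos\Phi,-\sin\Theta\sin\Phi,\cos\Theta)$, and its flow is $\mathbf A=\nabla\gamma+(1+\cos\Theta)\nabla\Phi$. Taking the curl gives the Mermin-Ho relation \cite{MH}
\begin{equation}\label{MH}
\mathrm{curl}\,\mathbf A=\mathbf s\cdot(\partial_1\mathbf s\times\partial_2\mathbf s).
\end{equation}
The right-hand side is the spin vorticity, equal to $4\pi$ times the topological charge density. This identity has two consequences for the analysis of Ref.~\cite{Andreev}.

First, the difference of the two vorticities in (\ref{MH}) cannot have a source. The other fluid acts through the exchange field $\mathbf h=2g_2\mathbf S_{a'}$. This field produces the force $-s^\mu\nabla h^\mu$, which is kept in Ref.~\cite{Andreev}. It also produces the torque $\mathbf h\times\mathbf s$, which is contained in Eqs.~(\ref{B}) and (\ref{n}) but is absent from the spin equation used there. The torque changes the spin vorticity at the rate $\mathrm{curl}(h^\mu\nabla s^\mu)$, exactly the curl of the force. So the vorticity balance does not indicate an instability.

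Second, a skyrmion cannot have zero velocity. At uniform concentration, setting the velocity to zero leads to \cite{Andreev}
\begin{equation}\label{old}
\Theta''+\frac{\Theta'}{r}-\frac{\sin\Theta\cos\Theta}{r^2}=\sin\Theta\,(p-q\cos\Theta).
\end{equation}
Multiplying by $r^2\Theta'$ and integrating gives $\int Vr\,dr=0$, which is Derrick's obstruction \cite{Derrick}. Hence Eq.~(\ref{old}) has no localized skyrmion in the phase (\ref{phase}).

We keep the flow and take $\gamma=0$, $\Phi=\varphi$ and $\Theta=\Theta(r)$ in polar coordinates, with $\Theta(0)=\pi$ and $\Theta(\infty)=0$. This texture has unit charge and circulation $\oint\mathbf A\cdot d\mathbf l=4\pi$ at infinity. Its mirror image has the opposite charge. The Euler-Lagrange equations of (\ref{hyd}) for $\gamma$ and $\Phi$ hold identically. The remaining one is the equation studied numerically in Ref.~\cite{Sonin}:
\begin{equation}\label{new}
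\Theta''+\frac{\Theta'}{r}+\frac{\sin\Theta\,(2+\cos\Theta)}{r^2}=\sin\Theta\,(p-q\cos\Theta).
\end{equation}

\section{Skyrmions and their stability}

Conditions (\ref{phase}) are assumed throughout, together with (\ref{press}) if the normal fluid is present. We write $\|\cdot\|$ for the $L^2$ norm and $H^k$ for the Sobolev spaces on the plane. The letters $c$ and $C$ denote positive constants.

\subsection{Skyrmion profile, uniform limit}

\begin{theorem}\label{T1}
Equation (\ref{new}) has exactly one regular solution with $\Theta(0)=\pi$, $\Theta(\infty)=0$ and $0<\Theta<\pi$ for $r>0$. It decreases strictly, decays exponentially, and satisfies $\int V\,d^2x=4\pi$.
\end{theorem}

Put $\theta=\pi-\Theta$ and $\tau=\ln r$, and let a dot denote $d/d\tau$. We use the abbreviations
\begin{gather*}
P=\dot\theta,\quad S=\sin\theta,\quad M=1-\cos\theta,\\
G=M+\tfrac12M^2,\quad b=p+q-qM.
\end{gather*}
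Then $S^2=M(2-M)$, $\dot M=PS$ and $2V=(2-M)(2p-qM)$. Equation (\ref{new}) becomes
\begin{equation}\label{ode}
\dot P=G_\theta+r^2V_\theta=S(1+M-r^2b).
\end{equation}
Direct differentiation gives
\begin{align}
K&=\tfrac12P^2-G-r^2V,&\dot K&=-2r^2V,\label{K}\\
I&=\frac{P^2+S^2}{2r^2}-V,&\dot I&=-\frac{(P-S)^2}{r^2}.\label{I}
\end{align}
If $\Theta$ is positive and tends to zero, then $\Delta\Theta=(p-q+o(1))\Theta$. By the comparison principle $\Theta$ decays exponentially, and so do its derivatives. Thus $K$ runs from $0$ to $-4$, which gives $\int V\,d^2x=4\pi$.

\emph{Existence.} The regular solutions $\theta=ar+O(r^3)$ are smooth and odd in $r$, and they depend continuously on $a$. For $a>0$ we follow the solution until $\theta=\pi$ or $P=0$. Call $a$ large if the first event occurs at finite $r$, and small if the second occurs with $\theta<\pi$.

Both sets are open. In the first case $P>0$ at the crossing, because $\theta\equiv\pi$ is a solution. In the second case $\dot P<0$. Indeed, $\dot P=0$ would give $r^2b=1+M$ and $\ddot P=-2r^2bS<0$, so $P$ would have been negative earlier.

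Suppose $a$ is neither large nor small. Then $\theta$ increases to a limit $\theta_\infty\le\pi$. Assume $\theta_\infty<\pi$. If $b(\theta_\infty)\ne0$, Eq.~(\ref{ode}) gives $|P|\to\infty$, which is impossible. If $b(\theta_\infty)=0$, then $q<0$, since $b(\pi)=p-q>0$. In that case $b<0$ along the solution, so $P$ increases, which is also impossible. Hence $\theta_\infty=\pi$, and such an $a$ gives a skyrmion.

It remains to show that both sets are nonempty. As $a\to\infty$, rescaling $r$ by $a$ removes the Zeeman term. The limit solution obeys $P^2=2G$ and crosses $\pi$ transversally, so large values exist.

If $a$ is not small, $\theta$ reaches $\pi$ at finite or infinite $r$, and $K\ge-4$ there. By (\ref{K}), $\int Vr\,dr\le2$ up to that point. By (\ref{I}), $\theta'^2\le2a^2+2\max V$. For $a\le1$, the passage through $\pi/3\le\theta\le2\pi/3$ therefore takes a radial interval whose length is bounded below. As $a\to0$ this interval moves to infinity, contradicting the integral bound. So small values exist. Two disjoint nonempty open sets cannot cover $(0,\infty)$, and existence follows.

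\emph{Monotonicity.} Consider any solution of the class in the theorem. We have $I(\infty)=0$. Also $P\equiv S$ cannot hold on a half-line, because it would give algebraic decay. Hence $I>0$, that is,
\begin{equation}\label{bern}
P^2+S^2>2r^2V.
\end{equation}
At a zero of $P$ this reads $r^2(2p-qM)<M$. Since $b<2p-qM$, Eq.~(\ref{ode}) gives $\dot P>0$ there. Thus $P$ has no first zero, and $P>0$. Since $2V\ge-qS^2$, inequality (\ref{bern}) also yields
\begin{equation}\label{Y}
Y\equiv P^2+S^2(1+qr^2)>0.
\end{equation}

\emph{Uniqueness.} For two such solutions, Eq.~(\ref{ode}) gives
\begin{multline}
\frac{d}{d\tau}(P_1S_2-P_2S_1)\\
=(M_1-M_2)S_1S_2\Big[\frac{P_1P_2}{S_1S_2}+1+qr^2\Big].
\end{multline}
The bracket is positive, by (\ref{Y}) applied to the solution with the smaller $P/S$. Let $a_1>a_2$. The quantity
\[
P_1S_2-P_2S_1=S_1S_2\frac{d}{d\tau}\ln\frac{\tan(\theta_1/2)}{\tan(\theta_2/2)}
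\]
starts from zero and increases while $\theta_1>\theta_2$. Its positivity in turn preserves $\theta_1>\theta_2$. So it increases for all $\tau$, although it must vanish at infinity. This contradiction proves Theorem~\ref{T1}.

\subsection{Stability of the skyrmion, uniform limit}

We describe a perturbation by $\delta\mathbf s\in H^1$ and by the phase change $y=\mathrm{Im}\,\zeta^\dagger\delta\zeta$, with $\nabla y\in L^2$. The phase is taken modulo constants.

\begin{theorem}\label{T2}
The second variation of the energy (\ref{hyd}) at the skyrmion is nonnegative. Its kernel is spanned by the two translations and by the spin rotation about the $z$ axis.
\end{theorem}

The relative phase contributes a separate positive term, so we consider only the bracket in (\ref{hyd}). We begin with smooth perturbations of compact support away from the origin, where the angles in (\ref{zeta}) are regular coordinates. The second-order part of $r^2(|\nabla\mathbf s|^2+2\mathbf A^2+2V)$ is
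\begin{multline*}
|\partial\delta\theta|^2+(D-2S^2)\delta\theta^2+S^2|\partial\delta\Phi|^2+4S\,\delta\theta\,\delta\Phi_\varphi\\
+2(\delta\gamma_\tau+M\delta\Phi_\tau)^2+2(\delta\gamma_\varphi+M\delta\Phi_\varphi+S\delta\theta)^2.
\end{multline*}
Here $\partial=(\partial_\tau,\partial_\varphi)$ and $D=G_{\theta\theta}+r^2V_{\theta\theta}$, and we used $\cos\theta+M=1$.

The angular harmonics decouple. For $\ell\ge1$ put $\delta\theta=u\cos\ell\varphi$, $\delta\Phi=-\xi\sin\ell\varphi$ and $\delta\gamma=-\eta\sin\ell\varphi$. A second copy is obtained by rotation through $\pi/2\ell$. Up to a positive factor, each copy contributes
\begin{multline}\label{Hl}
\mathcal H_\ell=\int d\tau\Big\{\dot u^2+(\ell^2+D-2S^2)u^2+S^2(\dot\xi^2+\ell^2\xi^2)\\
-4\ell Su\xi+2(\dot\eta+M\dot\xi)^2+2[Su-\ell(\eta+M\xi)]^2\Big\}.
\end{multline}
Perturbations independent of $\varphi$ give the same expression with $\ell=0$.

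\emph{The harmonic $\ell=0$.} Equation (\ref{ode}) implies $-\ddot S+DS=YS$. Integration by parts then gives
\begin{multline}\label{H0}
\mathcal H_0=\int d\tau\Big\{S^2\big[\partial_\tau(u/S)\big]^2+Yu^2\\
+S^2\dot\xi^2+2(\dot\eta+M\dot\xi)^2\Big\}.
\end{multline}
By (\ref{Y}) this is nonnegative. It vanishes only for $u=0$ and constant $\xi,\eta$.

\emph{The harmonic $\ell=1$.} As is done for the scalar vortex \cite{Mironescu,dPFK}, we factor out the translation mode $(u,\xi,\eta)=(P,1,0)/r$. We write $(u,\xi,\eta)=(P\alpha,\beta,\sigma)/r$. Differentiating (\ref{ode}) gives
\[
(-\partial_\tau^2+1+D)\frac Pr=\frac{2S(1+M)}{r}.
\]
For any weight $k(\tau)$, integration by parts gives
\[
\int k\Big[\partial_\tau\frac{f_1}{r}\,\partial_\tau\frac{f_2}{r}+\frac{f_1f_2}{r^2}\Big]d\tau
=\int\frac{k\dot f_1\dot f_2+\dot kf_1f_2}{r^2}d\tau .
\]
We apply the first identity to the terms of (\ref{Hl}) that are quadratic in $u$. We apply the second to the $\xi\xi$, $\xi\eta$ and $\eta\eta$ terms, with $k=2G$, $4M$ and $2$ respectively. The result is
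\begin{multline}
\mathcal H_1=\int\frac{d\tau}{r^2}\Big\{P^2\dot\alpha^2+S^2\dot\beta^2+2(\dot\sigma+M\dot\beta)^2\\
+2PS\big[(1+M)(\alpha-\beta)^2-2(\alpha-\beta)\sigma\big]\Big\}.
\end{multline}
The last term couples the texture to the flow and has no definite sign. Completing the squares in $\dot\beta$ and in $\alpha-\beta$ leaves the remainder
\[
2\rho\dot\sigma^2-\frac{2PS}{1+M}\sigma^2,\qquad \rho=\frac{2-M}{2+M}.
\]
Now $\dot\rho=-4PS/(2+M)^2$, and
\[
\int\rho\,\dot\sigma^2\frac{d\tau}{r^2}
=\int\big[\rho(\dot\sigma-2\sigma)^2-2\dot\rho\,\sigma^2\big]\frac{d\tau}{r^2}.
\]
Therefore
\begin{align}
\mathcal H_1=\int\frac{d\tau}{r^2}\Big\{&P^2\dot\alpha^2+M(2+M)\Big(\dot\beta+\frac{2\dot\sigma}{2+M}\Big)^2\nonumber\\
&+2PS(1+M)\Big(\alpha-\beta-\frac{\sigma}{1+M}\Big)^2\nonumber\\
&+2\rho(\dot\sigma-2\sigma)^2\nonumber\\
&+2PS\frac{4+4M-M^2}{(1+M)(2+M)^2}\,\sigma^2\Big\}.\label{H1}
\end{align}
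All coefficients are positive, since $P>0$ and $0<M<2$. The form vanishes only for $\sigma=0$ and $\alpha=\beta=\mathrm{const}$, which is a translation.

\emph{The harmonics $\ell\ge2$.} These include the splitting mode $\ell=2$. With $\hat\eta=\eta+M\xi$, Eq.~(\ref{Hl}) gives
\begin{multline*}
\mathcal H_\ell-\mathcal H_1=(\ell-1)\int d\tau\big\{(\ell+1)(u^2+S^2\xi^2+2\hat\eta^2)\\
-4Su\xi-4Su\hat\eta\big\}.
\end{multline*}
We have $4|Su\xi|\le2u^2+2S^2\xi^2$ and $4|Su\hat\eta|\le\frac45u^2+5\hat\eta^2$. Hence
\begin{equation}\label{H2}
\mathcal H_\ell\ge\int d\tau\big(\tfrac15u^2+S^2\xi^2+\hat\eta^2\big).
\end{equation}

Finally we remove the restriction on the support. The second variation is a quadratic form in $\delta\mathbf s$, $\nabla\delta\mathbf s$ and $\nabla y$ with bounded coefficients, as is seen from its expression in Sec.~IV\,D. Smooth perturbations with compact support away from the origin are dense, by the usual logarithmic cutoffs in two dimensions. By Fatou's lemma, (\ref{H0}), (\ref{H1}) and (\ref{H2}) remain valid as lower bounds for all perturbations. So the kernel contains nothing but the symmetry modes, and Theorem~\ref{T2} is proved.

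\subsection{Skyrmions in the nonuniform regime: contribution of compressibility and of the normal fluid}

Let $\zeta_0$ be the spinor of Theorem~\ref{T1}, and put $\Psi_0=(\sqrt{\bar n_B}\,\zeta_0,\sqrt{\bar n_n}\,\zeta_0)$. Call a field symmetric if it equals $e^{i\varphi(F_z+1)}$ times a real vector function of $r$. Its components then have the windings $(2,1,0)$.

\begin{theorem}\label{T3}
For all sufficiently small $\e>0$, Eq.~(\ref{GP}) has a smooth symmetric stationary solution $\Psi_\e$ with $\|\Psi_\e-\Psi_0\|_{H^2}\le C\e^2$. In particular, the spin density of each fluid vanishes nowhere and has unit topological charge.
\end{theorem}

We separate the directions tangent and normal to $\N$, as is done for liquid crystals \cite{NZ}. Since $\Psi_0$ is a critical point among fields in $\N$, the field $\Lambda=(-\Delta+Z)\Psi_0$ is normal to $\N$. It is smooth, and it decays at least as $r^{-2}$ together with its derivatives. By (\ref{MB}), there is a unique normal field $\nu\in H^2$ with
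\begin{equation}\label{nu}
B(\Psi_0)\nu=-\Lambda.
\end{equation}

At each point, split a vector $\omega=\omega_\parallel+\omega_\perp$ into parts tangent and normal to $\N$ at $\Psi_0$. Let $X$ be the generator of the symmetry group of $W$ that has the least trace norm subject to $X\Psi_0=\omega_\parallel$. Define
\[
\Gamma(\omega)=e^X(\Psi_0+\omega_\perp)=\Psi_0+\omega+O(|\omega|^2).
\]
This chart is smooth, because $\N$ is a single orbit. It commutes with the group and with complex conjugation, so it preserves symmetric fields. Moreover, $W(\Gamma(\omega))=W(\Psi_0+\omega_\perp)$.

Multiply the stationary equation for $\Psi=\Gamma(\omega)$ by the transpose of $\Gamma'(\omega)$. It becomes
\begin{equation}\label{chart}
\mathcal F(\omega)+\tfrac12\e^{-2}\big[W'(\Psi_0+\omega_\perp)\big]_\perp=0,
\end{equation}
where $\mathcal F(\omega)=\Gamma'(\omega)^T(-\Delta+Z)\Gamma(\omega)$. The map $\mathcal F$ does not depend on $\e$. It is smooth from a ball of $H^2$ to $L^2$, since $H^2$ is an algebra. We have $\mathcal F(0)=\Lambda$, and $\mathcal F'(0)$ is $-\Delta$ plus a bounded symmetric matrix.

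Put $L_\e=\mathcal F'(0)+\e^{-2}B(\Psi_0)$. We claim that $L_\e$ is invertible on symmetric fields and that, uniformly in small $\e$,
\begin{equation}\label{inv}
\|\omega\|_\e\equiv\|\omega\|_{H^2}+\e^{-2}\|\omega_\perp\|\le C\|L_\e\omega\|.
\end{equation}
A symmetric tangent field is a variation $u$ of $\theta$ alone. On it the form of $L_\e$ equals $\pi\bar n\int(\dot u^2+Du^2)d\tau$. Outside a compact interval of $\tau$ we have $D\ge c(1+r^2)$. Inside that interval, (\ref{H0}) controls $\int u^2d\tau$. So the form is at least $c\|\omega_\parallel\|_{H^1}^2$.

The normal part of $\Delta\omega_\parallel$ contains no second derivatives of $\omega_\parallel$. Therefore
\begin{align*}
\int\langle\omega,L_\e\omega\rangle\ge{}&c\|\omega_\parallel\|_{H^1}^2-C\|\omega_\parallel\|_{H^1}\|\omega_\perp\|\\
&+\|\nabla\omega_\perp\|^2+(c\e^{-2}-C)\|\omega_\perp\|^2,\\
\int\langle\omega_\perp,L_\e\omega\rangle\ge{}&c\e^{-2}\|\omega_\perp\|^2-C\|\omega\|_{H^1}\|\omega_\perp\|.
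\end{align*}
The first inequality gives invertibility and bounds $\|\omega\|_{H^1}$. The second then bounds $\e^{-2}\|\omega_\perp\|$, and the definition of $L_\e$ bounds $\|\Delta\omega\|$. This proves (\ref{inv}).

Write (\ref{chart}) as $\Lambda+L_\e\omega+R(\omega)=0$. Taylor's formula and the embedding $H^2\subset L^\infty$ give $\|R(\e^2\nu)\|\le C\e^2$ and
\[
\|R(\omega_1)-R(\omega_2)\|\le C\big(\|\omega_1\|_{H^2}+\|\omega_2\|_{H^2}\big)\|\omega_1-\omega_2\|_\e.
\]
With $\omega=\e^2\nu+\tilde\omega$ and (\ref{nu}), the equation reads
\[
\tilde\omega=-L_\e^{-1}\big[\e^2\mathcal F'(0)\nu+R(\e^2\nu+\tilde\omega)\big].
\]
On the ball $\|\tilde\omega\|_\e\le\e$, the right-hand side has Lipschitz constant $O(\e)$ and moves the center by $O(\e^2)$. Hence it has a fixed point with $\|\tilde\omega\|_\e\le C\e^2$. Elliptic regularity gives $\Psi_\e-\Psi_0\in H^k$ for all $k$. Theorem~\ref{T3} is proved.

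We record one consequence. The field $U_\e=e^X\Psi_0$ takes values in $\N$ and tends uniformly to $\Psi_0$. Also $\e^{-2}(\Psi_\e-U_\e)\to\nu$ in $L^2$. Therefore, in $L^2$,
\begin{equation}\label{Vlim}
\mathcal V_\e\equiv\frac{B(\Psi_\e)-B(U_\e)}{\e^2}\to\mathcal V_0\equiv B'(\Psi_0)[\nu].
\end{equation}

\subsection{Second variation of the energy, nonuniform regime}

From now on, $\psi_a$ and $n_a$ refer to $\Psi_\e$. Sound waves have no gap, so the energy controls only the gradients of the phases. We therefore write perturbed states as $e^{iy}(\Psi_\e+\chi)$, with $\chi\in H^1$ and $\nabla y\in L^2$ (compare Ref.~\cite{Gerard}). Here $y=(y_B,y_n)$ is real, and $e^{iy}$ multiplies fluid $a$ by $e^{iy_a}$. The second-order part of the energy is
\begin{align}
Q_\e(y,\chi)=\int\Big\{&|\nabla\chi|^2+\langle\chi,[Z+\e^{-2}B(\Psi_\e)]\chi\rangle\nonumber\\
&+\sum_an_a|\nabla y_a|^2+2\sum_a\nabla y_a\cdot\mathbf j_a\Big\},\label{Q}
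\end{align}
where $\mathbf j_a=\langle i\psi_a,\nabla\chi_a\rangle-\langle i\nabla\psi_a,\chi_a\rangle$.

At a critical point the second variation depends only on the first-order change $iy\Psi_\e+\chi$. Thus $Q_\e$ is invariant under
\begin{equation}\label{gauge}
(y,\chi)\to(y+h,\ \chi-ih\Psi_\e),\qquad h\in H^1.
\end{equation}
This holds first for compact supports, and then in general by density. The choice $h_a=\langle i\psi_a,\chi_a\rangle/n_a$ makes $\langle i\psi_a,\chi_a\rangle=0$ pointwise. We call such pairs reduced. For them $\mathbf j_a=-2\langle i\nabla\psi_a,\chi_a\rangle$.

Let $\mathbf A$ be the flow of $\Psi_0$. The symmetries give three null vectors of $Q_\e$:
\begin{gather*}
y^j_a=A_j,\quad\chi^j=(\partial_j-iA_j)\Psi_\e\quad(j=1,2),\\
y^3=0,\quad\chi^3=i(F_z-1)\Psi_\e.
\end{gather*}
After reduction, their $\chi$ parts converge as $\e\to0$ to linearly independent fields $\bar\chi^j$. These are the null modes of Theorem~\ref{T2}. We claim that, for small $\e$,
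\begin{equation}\label{gap}
Q_\e(y,\chi)\ge c\big(\|\nabla y\|^2+\|\chi\|_{H^1}^2\big)
\end{equation}
for all reduced pairs with $\chi$ orthogonal to the $\bar\chi^j$ in $L^2$.

Suppose not. Then there is a sequence $\e\to0$ of such pairs with unit norm and $\limsup Q_\e\le0$. Along a subsequence they converge weakly to a pair $(y_*,\chi_*)$, and $\chi\to\chi_*$ locally in $L^2$ and $L^4$. Split $Q_\e=Q^+_\e+Q^-_\e$, where
\begin{align*}
Q^+_\e&=\int\Big\{|\nabla\chi|^2+\langle\chi,[Z+\e^{-2}B(U_\e)]\chi\rangle+\sum_an_a|\nabla y_a|^2\Big\},\\
Q^-_\e&=\int\Big\{\langle\chi,\mathcal V_\e\chi\rangle-4\sum_a\nabla y_a\cdot\langle i\nabla\psi_a,\chi_a\rangle\Big\}.
\end{align*}
The part $Q_\e^-$ converges to its value at the weak limit. For the first term this follows from (\ref{Vlim}). For the second it follows because $\nabla\Psi_\e-\nabla\Psi_0\to0$ in $L^4$ and $\nabla\Psi_0$ vanishes at infinity.

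All terms of $Q_\e^+$ are nonnegative, and their sum is bounded. By (\ref{MB}), $\chi_*$ is tangent to $\N$. Lower semicontinuity then gives $Q_0(y_*,\chi_*)\le0$. Here $Q_0$ is the form (\ref{Q}) at $\Psi_0$, with $\mathcal V_0$ in place of $\e^{-2}B$.

The form $Q_0$ is the second variation of Theorem~\ref{T2}. To see this, take a curve $U(\lambda)$ of fields in $\N$ with $U(0)=\Psi_0$ and $U'(0)=\chi$. The second-order energy of $e^{i\lambda y}U(\lambda)$ has the form (\ref{Q}), with $\langle\Lambda,U''(0)\rangle$ in place of the $B$ term. Differentiating $W'(U(\lambda))=0$ twice gives $B'[\chi]\chi+BU''(0)=0$. By (\ref{nu}) and the symmetry of third derivatives,
\[
\langle\Lambda,U''(0)\rangle=\langle\nu,B'[\chi]\chi\rangle=\langle\chi,\mathcal V_0\chi\rangle,
\]
as required.

Theorem~\ref{T2} and the orthogonality conditions now give $\chi_*=0$ and $\nabla y_*=0$. Hence $Q_\e^-\to0$, and so $Q_\e^+\to0$. In particular $\nabla y\to0$ and $\nabla\chi\to0$ in $L^2$.

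At points of $\N$ with $s_z=1$, the kernel of $Z+B$ consists of phase changes only, because $p>q$. By continuity, $\langle\chi,[Z+B(U_\e)]\chi\rangle\ge c|\chi|^2$ for reduced $\chi$ outside a fixed disk. Inside the disk $\chi\to0$ by local convergence. Thus $\|\chi\|\to0$, which contradicts the normalization. This proves (\ref{gap}).

The three reduced null vectors span a complement of the subspace in (\ref{gap}). Hence $Q_\e\ge0$ on all pairs. More precisely, write $y^\lambda=\sum_j\lambda_jy^j$ and $\chi^\lambda=\sum_j\lambda_j\chi^j$. For every pair there are $\lambda\in\mathbb R^3$ and $h\in H^1$ such that
\begin{gather}
|\lambda|+\|h\|_{H^1}\le C\big(\|\nabla y\|+\|\chi\|_{H^1}\big),\nonumber\\
\|\nabla(y-y^\lambda+h)\|+\|\chi-\chi^\lambda-ih\Psi_\e\|_{H^1}\le C\sqrt{Q_\e}.\label{coer}
\end{gather}

\subsection{Nonlinear stability at zero and nonzero temperatures}

We now fix a small $\e$ and allow the constants to depend on it. Define the distance from a state to the family of skyrmions by
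\begin{multline}
d(\Psi)=\inf\big\{\|\nabla y\|_{H^1}+\|\chi\|_{H^1}:\\
\Psi=e^{iy}(T\Psi_\e+\chi)\big\}.
\end{multline}
Here $T$ runs over translations combined with spin rotations about the $z$ axis. When $d$ is small, it bounds the $L^2$ deviations of all concentrations and spin densities from those of some $T\Psi_\e$.

The flow energy diverges logarithmically, so we use the excess energy
\[
E(\Psi)=\lim_{R\to\infty}\int\kappa(r/R)\big[\mathcal E(\Psi)-\mathcal E(\Psi_\e)\big]d^2x.
\]
The cutoff $\kappa$ is smooth, compactly supported, and equal to one near zero.

\begin{theorem}\label{T4}
Let $\e>0$ be sufficiently small. For all states with small $d(\Psi)$,
\begin{equation}\label{main}
c\,d(\Psi)^2\le E(\Psi)\le C\,d(\Psi)^2.
\end{equation}
If $\|\Psi(0)-\Psi_\e\|_{H^1}$ is small, the solution of Eq.~(\ref{GP}) exists for all times and satisfies
\begin{equation}\label{orb}
\sup_{t\in\mathbb R}d(\Psi(t))\le C\|\Psi(0)-\Psi_\e\|_{H^1}.
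\end{equation}
No symmetry of the perturbation is assumed.
\end{theorem}

\emph{Expansion of the energy.} The integral of $|\mathcal E|$ over the annulus where the cutoff varies is bounded uniformly in $R$. Shifting the center of the cutoff therefore changes the integral by $O(1/R)$. So $E$ is invariant under $T$. We may thus take $\Psi=e^{iy}(\Psi_\e+\chi)$, with $\delta=\|\nabla y\|_{H^1}+\|\chi\|_{H^1}$ small.

The first-order part of the energy density is
\[
2\nabla\cdot\langle\chi,\nabla\Psi_\e\rangle+2\sum_a\langle i\psi_a,\nabla\psi_a\rangle\cdot\nabla y_a.
\]
The first term contributes $O(1/R)$. The second integrates to zero on every centered circle, because the current is azimuthal and axisymmetric. The terms beyond second order are bounded by a constant times
\[
|\nabla y||\chi||\nabla\chi|+|\nabla y|^2(|\chi|+|\chi|^2)+|\chi|^3+|\chi|^N
\]
for some $N\ge4$. In the plane, $H^1\subset L^s$ for $2\le s<\infty$. Hence
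\begin{equation}\label{exp}
E(\Psi)=Q_\e(y,\chi)+O(\delta^3).
\end{equation}
This gives the upper bound in (\ref{main}).

\emph{Lower bound.} Take $\lambda$ and $h$ from (\ref{coer}). Put $\hat y=y-y^\lambda+h$, and let $\bar y$ be its convolution with a fixed mollifier. Then
\[
\|\nabla\bar y\|_{H^1}+\|\hat y-\bar y\|_{H^1}\le C\|\nabla\hat y\|\le C\sqrt{Q_\e}.
\]
Consider the function
\[
k=y-y^\lambda-\bar y=(\hat y-\bar y)-h.
\]
The first expression bounds $\nabla k$ in $H^1$, and the second bounds $k$ in $L^2$. So $\|k\|_{H^2}\le C\delta$. With errors measured in $H^1$, and using (\ref{coer}),
\begin{align*}
e^{ik}(\Psi_\e+\chi)&=\Psi_\e+\chi+ik\Psi_\e+O(\delta^2)\\
&=\Psi_\e+\chi^\lambda+O\big(\sqrt{Q_\e}+\delta^2\big).
\end{align*}

Let $T_\lambda$ be the symmetry with parameters $\lambda$. Then
\[
e^{-iy^\lambda}T_\lambda\Psi_\e=\Psi_\e+\chi^\lambda+O(|\lambda|^2)
\]
in $H^1$. Indeed, $\Psi_\e-\Psi_0\in H^3$, and the second $\lambda$ derivatives of $e^{-iy^\lambda}T_\lambda\Psi_0$ decay at least as $r^{-2}$, together with their gradients.

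Multiplication by $e^{iy^\lambda}$ is bounded on $H^1$. Since $y=\bar y+y^\lambda+k$, we obtain
\[
\Psi=e^{i\bar y}\Big[T_\lambda\Psi_\e+O\big(\sqrt{Q_\e}+\delta^2\big)\Big].
\]
Therefore $d^2\le C(Q_\e+\delta^4)$, and (\ref{exp}) gives $d^2\le CE+C'\delta^3$. Letting $\delta$ decrease to $d$ proves (\ref{main}).

\emph{Evolution.} The difference $\phi=\Psi-\Psi_\e$ obeys a planar Schr\"odinger system with the Hamiltonian $E$. Its nonlinearity is smooth, has polynomial growth, and has smooth bounded coefficients. We use the standard local theory of such equations \cite{Kato,Cazenave}; see also Ref.~\cite{BS} for vortex backgrounds. It gives a unique maximal solution that is continuous in $H^1$ and conserves $E$. The solution is global unless its $H^1$ norm diverges in finite time.

An $H^1$ change of $\Psi$ can be absorbed in $\chi$, so $d(\Psi(t))$ is continuous. Also $d(\Psi(0))\le\|\phi(0)\|_{H^1}$. Conservation of $E$ and (\ref{main}) then give (\ref{orb}) on the whole interval of existence.

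By (\ref{orb}) and the invariance of $W$, both $\|W'(\Psi)\|$ and $\int|W(\Psi)|$ stay bounded. The equation then shows that $\|\phi\|$ grows at most linearly in time. Finally,
\begin{multline*}
E=\int\Big\{|\nabla\phi|^2+\langle\phi,Z\phi\rangle+2\langle(-\Delta+Z)\Psi_\e,\phi\rangle\\
+\e^{-2}[W(\Psi)-W(\Psi_\e)]\Big\},
\end{multline*}
so $\|\nabla\phi\|^2\le C(1+\|\phi\|)$. Hence the solution is global, and Theorem~\ref{T4} is proved.

\subsection{Role of the Zeeman terms}

We return to unscaled coefficients. The applied linear Zeeman energy need not be small. Multiplication by $\exp[i(p_{\rm lab}-p)(F_z-1)t]$ maps solutions with coefficient $p$ to solutions with coefficient $p_{\rm lab}$, and it preserves $d$. We may choose $p=2|q|$, or any small $p>0$ if $q=0$. Thus a stable precessing skyrmion exists for every $p_{\rm lab}$ and every sufficiently small $q$ of either sign.

Theorem~\ref{T1} fixes the Zeeman energy of the skyrmion at $2\pi\hbar^2\bar n/m$ in ordinary units. By Theorem~\ref{T3} the relative correction is $O(\e^2)$. This is the counterpart of the known identity for scalar vortices \cite{BMR}. For $q=0$ it relates $p$, and hence the precession frequency, to the spin deficit:
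\begin{equation}
p\sum_a\int(n_a-S_a^z)\,d^2x=\frac{2\pi\hbar^2\bar n}{m}\big[1+O(\e^2)\big].
\end{equation}
To leading order, neither this relation nor the profile depends on the condensate fraction.

Some upper bound on the effective Zeeman energies is necessary. At zero temperature, denote the components by $\psi^{(m)}$. Then $W=\frac g2(n-\bar n)^2+\frac12|g_2||\mathcal A|^2$, where $\mathcal A=2\psi^{(1)}\psi^{(-1)}-(\psi^{(0)})^2$. Take a bounded stationary state with $\psi^{(0)},\psi^{(-1)}\in H^1$, and pair its equation with $(1-F_z)\psi$. The spin interaction contributes $|g_2||\mathcal A|^2\ge0$, so
\begin{multline*}
\|\nabla\psi^{(0)}\|^2+2\|\nabla\psi^{(-1)}\|^2+(p-q-g\bar n)\|\psi^{(0)}\|^2\\
+2(2p-g\bar n)\|\psi^{(-1)}\|^2\le0.
\end{multline*}
Hence no stationary skyrmion exists if $\min(p-q,2p)\ge g\bar n$.

\section{Conclusion}

Skyrmions of the uniform ferromagnetic spin-1 gas have been shown to be stabilized by their own flow. In the incompressible limit, the profile exists, is unique among nodeless profiles, and is energetically stable for all $p\ge0$, $p>q$. For weak Zeeman energies it continues to an exact solution of the spin-1 Gross-Pitaevskii equation and of its two-fluid extension. This solution is a strict local minimum of the energy up to symmetries, and small perturbations remain small for all times. So the finite-temperature instability suggested in Ref.~\cite{Andreev} does not occur in this regime, provided that the pressure condition (\ref{press}) keeps the uniform gas stable.

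The results have three limits. The threshold in $\e$ has not been computed, and it may depend on the ratio $q/p$. Only local minimality has been proved. Temperature enters through the collisionless two-fluid equations (\ref{B}) and (\ref{n}), so thermal noise and exchange of atoms between the fluids are not covered.

\end{document}
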